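\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{Optimal Remainders for Two-parameter Asymptotics in Magnetic Weyl Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The magnetic Weyl product has an asymptotic expansion in a semiclassical parameter $\eps$ and a coupling constant $\lambda$. We determine how accurate this expansion can be. For arbitrary H\"ormander symbols and all $\lambda\le 1/\eps$, we bound the remainder with explicit dependence on the order $N$ of truncation. For Gevrey data this gives an exponentially small error, and a lower bound of the same form holds for every non-zero field. For symbols holomorphic in $|\im x|<a$, $|\im\xi|<b$, we find the optimal constant $S(\lambda)$ in the remainder bound $N!\,(\eps/S)^N$, for every field of class $\mathcal{BC}^\infty$ and every coupling. It is given by an inversion problem in one complex variable. If the field is bounded and holomorphic in a strip wider than $|\im x|\le 2a$, the optimally truncated series has worst-case error exactly $\exp(-(S(\lambda)+o(1))/\eps)$. In that case $S(\lambda)=2ab$ at weak coupling, and $S(\lambda)\sim 2b^2/(\lambda\|B\|_\infty)$ at strong coupling.
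\end{abstract}

\tableofcontents

\section{Introduction}

In perturbation theory for magnetic quantum systems, one expands products of operators in the small parameters of the problem and cuts off the series. These series diverge in general. For given values of the parameters there is therefore a best place to stop, and a smallest error that can be reached. The purpose of this paper is to find that error for the magnetic Weyl product.

Throughout, $B$ is a real closed two-form on $\R^d$ with components in $\mathcal{BC}^\infty(\R^d)$, and $B(x)(y,z):=\sum_{k,l}B_{kl}(x)y_kz_l$. Magnetic Weyl quantization sends $x$ and $\xi$ to $\hat x$ and $-i\eps\nabla_x-\lambda A(\hat x)$, where $\dd A=B$. It turns the operator product into a product $\sharp=\sharp^B_{\eps,\lambda}$ on the H\"ormander classes $\mathcal S^m_\rho$, $0\le\rho\le1$, defined by $|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\jb\xi^{m-\rho|\beta|}$. We always take $0<\eps\le1$ and $\lambda>0$, and we write
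\[
\mu:=\eps\lambda,\qquad v=(y,z),\qquad\theta=(\eta,\zeta),\qquad |v|_1:=|y|+|z|,\qquad |v|_\infty:=\max\{|y|,|z|\},
\]
where $|\cdot|$ is the Euclidean norm. The flux through the triangle with corners $x-\frac12(y+z)$, $x+\frac12(y-z)$ and $x+\frac12(y+z)$ is
\begin{equation}\label{flux}
\Gamma(x,v)=\tilde B(x,v)(y,z),\qquad
\tilde B(x,v):=\int_0^1\dd s\int_0^s\dd s'\,B\bigl(x+(s-\tfrac12)y+(s'-\tfrac12)z\bigr).
\end{equation}
The scaled flux is $\gamma_t(x,v):=t^{-1}\Gamma(x,tv)=t\,\tilde B(x,tv)(y,z)$. For two functions of position we put
\[
W(f_0,g_0)(x,v):=e^{-i\lambda\gamma_\eps(x,v)}\,f_0(x-\tfrac\eps2z)\,g_0(x+\tfrac\eps2y).
\]
The product is then the oscillatory integral \cite[Section~2.3 and Appendix~D]{Lein}
\begin{equation}\label{product}
(f\sharp g)(x,\xi)=I[F]:=\frac1{(2\pi)^{2d}}\int\dd v\int\dd\theta\,e^{iv\cdot\theta}F,\qquad
F=W\bigl(f(\cdot,\xi-\eta),g(\cdot,\xi-\zeta)\bigr)(x,v).
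\end{equation}
Let $F_N$ be the Taylor polynomial of $F$ in $\eps$ of degree $N-1$, with $\lambda$ held fixed. It is a polynomial in $v$, and $I[F_N]$ is the truncated two-parameter expansion. Our subject is the remainder
\[
R_N:=f\sharp g-\sum_{n=0}^{N-1}\sum_{k=0}^n\eps^n\lambda^k(f\sharp g)_{(n,k)}=I[F-F_N],\qquad N\ge1 .
\]
The corresponding Taylor remainder of $W$ is denoted by $W_N$. For plane waves in momentum, \eqref{product} gives
\begin{equation}\label{plane}
f=e^{iy\cdot\xi}f_0(x),\quad g=e^{iz\cdot\xi}g_0(x)\qquad\Longrightarrow\qquad R_N=e^{i(y+z)\cdot\xi}\,W_N(f_0,g_0)(x,v).
\end{equation}

\subsection{Comparison with earlier work}

The gauge-covariant calculus goes back to M\"uller \cite{Mu} and was developed rigorously in \cite{MP,IMP}. Our starting point is the main theorem of Lein \cite[Theorem~1.1]{Lein}. It states that for $f\in\mathcal S^{m_1}_\rho$, $g\in\mathcal S^{m_2}_\rho$, each fixed $N$, and small $\eps$ and $\lambda$, the remainder $R_N$ is of order $\eps^N$ and lies in $\mathcal S^{m_1+m_2-\rho N}_\rho$. The calculus has since been extended to operator-valued symbols \cite{DLS}, super operators \cite{LL}, tempered weights \cite{Th} and fields of finite regularity \cite{CY}. As far as we know, none of these works controls the growth of the constants in $N$, so the accuracy they provide is at best $\mathcal O(\eps^\infty)$.

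Without a magnetic field, factorial bounds for analytic and Gevrey symbols are classical \cite{BK}; see \cite{HLSZ,LM,CL} for the semiclassical setting. In particular, the exponent $2s-1$ for Gevrey-$s$ symbols is known. The Borel transform of the Moyal product is studied in \cite{GGS,LSS}. The phase of the Moyal product is a quadratic form. A variable field makes the phase non-quadratic, and this is the main obstacle to finding the exact constant.

We use several existing ideas. The Taylor expansion of the amplitude is that of \cite{Lein}, and the use of Stokes' theorem to differentiate the flux comes from \cite{IMP}. The $N$-dependent cutoffs are those of Ehrenpreis \cite[Section~1.4]{Ho}. Treating coefficients of large powers by Lagrange inversion is standard in combinatorics \cite{FS}, and the polynomials $\Phi_n$ of Section~\ref{sec:exact} are essentially Faber polynomials \cite{Po}.

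\subsection{Main results}

The first result is a quantitative form of Lein's theorem. We write $m:=m_1+m_2$.

\begin{thm}[Explicit remainder]\label{thm:smooth}
Let $(p_n)$ and $(q_n)$ be non-decreasing log-convex sequences with $p_0=q_0=1$. Suppose that for all $\alpha,\beta$
\begin{equation}\label{hyp}
|\partial_x^\alpha B_{kl}|\le K\,|\alpha|!\,p_{|\alpha|},\qquad
|\partial_x^\alpha\partial_\xi^\beta f|\le K\,|\alpha|!\,|\beta|!\,p_{|\alpha|}\,q_{|\beta|}\,\jb\xi^{m_1-\rho|\beta|},
\end{equation}
and that $g$ satisfies the same bound with $m_2$. Then for all $\alpha,\beta$ there are $C$ and $J$ such that for all $N\ge1$ and $\lambda\le1/\eps$
\[
|\partial_x^\alpha\partial_\xi^\beta R_N|\le C^NN!\,\jb\xi^{m-\rho|\beta|}
\biggl[p_{N+J}\,q_{N+J}\Bigl(\frac{\eps}{\jb\xi^{\rho}}\Bigr)^{N}
+q_{2N+J}\Bigl(\frac{\mu}{\jb\xi^{2\rho}}\Bigr)^{N}
+q_{N+J}\Bigl(\frac{\mu}{\jb\xi}\Bigr)^{N}\biggr].
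\]
The constants depend on $B$, $f$ and $g$ only through the quantities in \eqref{hyp}.
\end{thm}

Condition \eqref{hyp} is no restriction: any field of class $\mathcal{BC}^\infty$ and any two H\"ormander symbols satisfy it if $p$ and $q$ grow fast enough. The third term can be dropped if $\lambda\le1$ or $\rho\le\frac12$.

\begin{cor}[Gevrey symbols]\label{cor:gevrey}
Let $s_1,s_2\ge1$, and let $B\ne0$ satisfy $|\partial^\alpha B_{kl}|\le K^{1+|\alpha|}|\alpha|!^{s_1}$. Let $\mathcal E_N$ be the supremum of $\|R_N\|_{L^\infty}$ over all $f,g$ whose derivatives $\partial_x^\alpha\partial_\xi^\beta$ are bounded by $|\alpha|!^{s_1}|\beta|!^{s_2}$. Then there are $c,C>0$ such that for all $\lambda\le1/\eps$
\[
c\,e^{-C\Lambda}\le\inf_N\mathcal E_N\le C\,e^{-c\Lambda},\qquad
\Lambda:=\min\bigl\{\eps^{-1/(s_1+s_2-1)},\ (\eps\lambda)^{-1/(2s_2-1)}\bigr\}.
\]
\end{cor}

This leaves open the constant in the exponent, which we determine for analytic symbols. Fix $a,b>0$. Let $\mathcal A^m$ be the space of holomorphic functions on $\{|\im x|<a,\ |\im\xi|<b\}$ with finite norm $\|f\|_m:=\sup\jb{\operatorname{Re}\xi}^{-m}|f|$. We define the worst-case error and the optimal constant by
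\begin{align*}
E_N(\eps,\lambda)&:=\sup\bigl\{\|R_N\|_{L^\infty(\R^{2d})}:\ \|f\|_0,\|g\|_0\le1\bigr\},\\
S(\lambda)&:=\sup\bigl\{S>0:\ \exists C\ \forall N\ge1\ \forall\eps\in(0,1]:\ E_N(\eps,\lambda)\le C\,N!\,(\eps/S)^N\bigr\},
\end{align*}
with $\sup\emptyset=0$. Let $a_B\in[0,\infty]$ be the supremum of all $a'$ such that $B$ has a bounded holomorphic extension to $|\im x|<a'$. We write $\D_r$ for the disc $|w|<r$.

\begin{defn}[Inversion radius]\label{def:radius}
For $x\in\R^d$ and $v\ne0$ put
\[
\Theta(t):=t\,e^{i\lambda\gamma_t(x,v)}\quad(t\in\R),\qquad
\Sigma:=\{t\in\mathbb C:\ |\im t|\,|v|_\infty<2a\}.
\]
A radius $r>0$ is \emph{admissible} if there is a holomorphic map $\tau:\D_r\to\Sigma$ such that for all $w\in\D_r$ and all real $t$
\begin{equation}\label{adm}
\tau(w)=t\quad\Longleftrightarrow\quad w=\Theta(t).
\end{equation}
We let $r_\lambda(x,v)$ be the supremum of the admissible radii, and $0$ if there are none.
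\end{defn}

When $\Theta$ is holomorphic on $\Sigma$, this is the radius of the largest disc about $0$ on which its local inverse exists and takes values in $\Sigma$. Our main result is the following.

\begin{thm}[The exact exponent]\label{thm:exact}
Let $B$ be any magnetic field of class $\mathcal{BC}^\infty$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] The optimal constant is
\begin{equation}\label{formula}
S(\lambda)=\inf_{x\in\R^d,\ v\ne0}\ e^{b|v|_1-1}\,r_\lambda(x,v).
\end{equation}
\item[(ii)] If $0<S<S(\lambda)$, $f\in\mathcal A^{m_1}$ and $g\in\mathcal A^{m_2}$, then for all $N$ and $\eps$
\[
|\partial_x^\alpha\partial_\xi^\beta R_N(x,\xi)|\le C_{\alpha\beta}\,\|f\|_{m_1}\|g\|_{m_2}\,\jb\xi^{m}\,N!\,(\eps/S)^N .
\]
The constants are uniform in $\lambda$ on bounded sets on which $\inf S(\lambda)>S$. For $N=\lceil S/\eps\rceil$ one has $N!\,(\eps/S)^N=\mathcal O(\eps^{-1/2}e^{-S/\eps})$.
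\item[(iii)] If $a_B>2a$, or if $S(\lambda)=2ab$, then no truncation does better:
\[
\lim_{\eps\to0}\ \eps\log\inf_NE_N(\eps,\lambda)=-S(\lambda).
\]
\end{enumerate}
\end{thm}

Formula \eqref{formula} can be evaluated in the regimes of greatest physical interest. Let $\|B\|_\infty$ be the supremum of $|B(x)(y,z)|$ over $x\in\R^d$ and real unit vectors $y,z$.

\begin{thm}[Values of the exponent]\label{thm:values}
\leavevmode
\begin{enumerate}
\item[(i)] One always has $S(\lambda)\le2b\min\{a,a_B\}$, and $S(\lambda)>0$ if and only if $a_B>0$.
\item[(ii)] $S(\lambda)\to2b\min\{a,a_B\}$ as $\lambda\to0$. If $a_B>a$, then $S(\lambda)=2ab$ for all small $\lambda$.
\item[(iii)] If $a_B>0$ and $B\ne0$, then $\lambda S(\lambda)\to2b^2/\|B\|_\infty$ as $\lambda\to\infty$.
\item[(iv)] If $B$ is constant, then $S(\lambda)=\min\{2ab,\ 2b^2/(\lambda\|B\|_\infty)\}$ for all $\lambda$.
\end{enumerate}
\end{thm}

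\begin{remark}
In the regime $\eps\ll1$, $\lambda\ll1$ of \cite{Lein}, and for $a_B>a$, the best accuracy of the expansion is thus $e^{-(2ab+o(1))/\eps}$. Two points are not settled here. If $a_B\le2a$ and $S(\lambda)<2ab$, we prove parts (i) and (ii) of Theorem~\ref{thm:exact} but not the limit in (iii). We also do not claim that the weights in $\xi$ in Theorem~\ref{thm:smooth} are optimal for $\rho>0$.
\end{remark}

\subsection{Structure}

Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth} and Corollary~\ref{cor:gevrey}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, first for plane waves and then for general symbols. Theorem~\ref{thm:values} is derived in Section~\ref{sec:values}. Estimates on the flux and facts about oscillatory integrals are collected in two appendices. The constants $c$ and $C$ may change from line to line and never depend on $N$ or $\eps$.

\section{Remainders for H\"ormander and Gevrey symbols}\label{sec:smooth}

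\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\step{Step 1: Splitting the integral.}
The Leibniz rule for $\partial_\xi$ holds for $R_N$. For $\beta'\le\beta$, the symbol $\partial_\xi^{\beta'}f$ satisfies \eqref{hyp} with order $m_1-\rho|\beta'|$, a new $K$, and $2^nq_{n+|\beta|}/q_{|\beta|}$ in place of $q_n$. Hence we may assume $\beta=0$.

Fix $\xi$ and put $M=2N+J$. There is $\chi_0\in\mathcal C_c^\infty((-1,1))$, equal to $1$ on $[-\frac12,\frac12]$, with $|\chi_0^{(n)}|\le(CM)^n$ for $n\le M$ \cite[Section~1.4]{Ho}. Set
\[
\chi_l(\theta):=\chi_0(4d\,\theta_l/\jb\xi),\qquad\chi:=\prod_{l=1}^{2d}\chi_l,\qquad\psi_l:=(1-\chi_l)\prod_{l'<l}\chi_{l'} .
\]
Then $1-\chi=\sum_l\psi_l$. We have $|\theta|\le\jb\xi/2$ on the support of $\chi$, and $|\theta_l|\ge\jb\xi/(8d)$ on that of $\psi_l$. Since $M^n\le e^Mn!$, for $|\nu|\le M$
\begin{equation}\label{cutoff}
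|\partial^\nu\chi|\le C^N|\nu|!\,\jb\xi^{-|\nu|},\qquad|\partial^\nu(\psi_l\,\theta_l^{-N})|\le C^N|\nu|!\,\jb\xi^{-N}.
\end{equation}
The amplitude $F_N$ is a polynomial in $v$, and $1-\chi$ vanishes near $\theta=0$. By \eqref{rules}, $I[(1-\chi)\partial_x^\alpha F_N]=0$. Therefore
\begin{equation}\label{split}
\partial_x^\alpha R_N=I\bigl[\chi\,\partial_x^\alpha(F-F_N)\bigr]+\sum_lI\bigl[\psi_l\,\theta_l^{-N}\,\partial_x^\alpha(i\partial_{v_l})^NF\bigr].
\end{equation}

We apply Lemma~\ref{lem:amplitude} to $f_0=f(\cdot,\xi-\eta)$ and $g_0=g(\cdot,\xi-\zeta)$, and let $T$ be any of the coefficients $T_{j\nu}$, $T'_{j\nu}$. By bilinearity, derivatives in $\theta$ fall on $f$ and $g$. Using $q_nq_{n'}\le q_{n+n'}$ and Peetre's inequality, we get
\begin{equation}\label{Tbound}
|\partial_{x,v}^\kappa\partial_\theta^{\nu'}T|\le C_\kappa C^{N+|\nu'|}\,\frac{p_{j+|\kappa|}}{k!}\,|\nu'|!\,q_{|\nu'|}\,\jb v^{2|\kappa|}\jb\xi^m\times
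\begin{cases}\jb\xi^{-\rho|\nu'|}&\text{on }\operatorname{supp}\chi,\\ \jb\theta^{|m_1|+|m_2|}&\text{everywhere.}\end{cases}
\end{equation}

\step{Step 2: The local part.}
Insert \eqref{exp1} into the first term of \eqref{split} and convert $v^\nu$ into $(i\partial_\theta)^\nu$. The bound \eqref{Ibound} needs only a fixed number of further derivatives, and this number determines $J$. By \eqref{cutoff} and \eqref{Tbound}, the first term is at most
\[
C^N\jb\xi^m\sum_{j+k=N}\frac{(N+k+J)!}{k!}\;p_{j+J}\,q_{N+k+J}\Bigl(\frac\eps{\jb\xi^\rho}\Bigr)^j\Bigl(\frac\mu{\jb\xi^{2\rho}}\Bigr)^k .
\]
The quotient of factorials is at most $C^NN!$. The rest of the summand is log-convex in $j$, so it is largest at $j=N$ or $j=0$. This gives the first two terms of the theorem.

\step{Step 3: The non-local part.}
Insert \eqref{exp2} into the remaining terms of \eqref{split} and argue in the same way. They are bounded by
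\[
C^NN!\,\jb\xi^{m-N}\sum_{j+k=N}\frac{(k+J)!}{k!}\,p_{j+J}\,q_{k+J}\,\eps^j\mu^k
\le C^NN!\,\jb\xi^{m-N}\bigl(p_{N+J}\,\eps^N+q_{N+J}\,\mu^N\bigr).
\]
This is dominated by the first and third terms of the theorem.
\end{proof}

\subsection{Lower bounds}

Take $f=e^{iy\cdot\xi}$ and $g=e^{i\zeta\cdot x}$ with $\eps\,y\cdot\zeta=2N$. The triangle is degenerate, so the field drops out of \eqref{plane}, and
\begin{equation}\label{lower1}
|R_N|=\frac{N^N}{N!}\,\Bigl|N\int_0^1\dd s\,(1-s)^{N-1}e^{iNs}\Bigr|\ge c\,\frac{N^N}{N!}\ge c\,\frac{e^N}{\sqrt N}.
\end{equation}
Indeed, the expression inside the modulus has positive imaginary part for every $N$ and tends to $1/(1-i)$.

For the analytic classes we choose $y$ parallel to $\zeta$ with $b|y|=a|\zeta|$. Since $\|f\|_0\|g\|_0=e^{b|y|+a|\zeta|}$, we obtain
\begin{equation}\label{lower2}
E_N\ge\frac c{\sqrt N}\exp\Bigl(N-2\sqrt{2abN/\eps}\Bigr),\qquad\text{and hence}\qquad\inf_NE_N\ge c\sqrt\eps\;e^{-2ab/\eps}.
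\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:gevrey}]
Theorem~\ref{thm:smooth} with $\rho=m_1=m_2=0$ gives
\[
\mathcal E_N\le C^N\bigl(N!^{s_1+s_2-1}\eps^N+N!^{2s_2-1}\mu^N\bigr).
\]
Choosing $N=\lceil c\Lambda\rceil$ with $c$ small proves the upper bound.

For the lower bound, note that $|y|^n\le n!^{s}\exp(s|y|^{1/s})$. Hence $e^{iy\cdot\xi}\exp(-s_2|y|^{1/s_2})$ and $e^{i\zeta\cdot x}\exp(-s_1|\zeta|^{1/s_1})$ are among the symbols defining $\mathcal E_N$. Use \eqref{lower1} with $|y|=(N/\eps)^{s_2/(s_1+s_2)}$ and $\zeta$ parallel to $y$. Young's inequality gives
\[
\mathcal E_N\ge c\,2^N\exp\bigl(-C(N/\eps)^{1/(s_1+s_2)}\bigr)\ge c\exp\bigl(-C\eps^{-1/(s_1+s_2-1)}\bigr).
\]

Next choose $x,k,l$ with $\beta_0:=|B_{kl}(x)|\ne0$. In \eqref{plane} take $f_0=g_0=1$, $y=ue_k$ and $z=ue_l$. Let $n=N-1\ge1$. Then $W-W_N$ is a polynomial in $u$ of degree $2n$, whose leading coefficient has modulus $(\mu\beta_0/2)^n/n!$. By Chebyshev's theorem, a monic polynomial of degree $2n$ has maximum modulus at least $2(U/2)^{2n}$ on $[-U,U]$. With $U^2=8n/(\mu\beta_0)$ we find $|u|\le U$ such that $|W-W_N|\ge2n^n/n!\ge2^n$. Since $|W|=1$, it follows that
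\[
\mathcal E_N\ge2^{N-2}\exp\bigl(-C(N/\mu)^{1/(2s_2)}\bigr)\ge c\exp\bigl(-C\mu^{-1/(2s_2-1)}\bigr).
\]
For $N=1$, a small fixed $u$ gives $\mathcal E_1\ge c\mu$, which implies the same bound.
\end{proof}

\section{The exact exponent for analytic symbols}\label{sec:exact}

Let $S_*$ denote the right-hand side of \eqref{formula}. In this section $f_0$ and $g_0$ are bounded holomorphic functions on $|\im x|<a$, and $\|\cdot\|$ is the supremum norm there. We first study the plane wave estimate
\begin{equation}\label{PS}
|W_N(f_0,g_0)(x,v)|\le C\,\|f_0\|\,\|g_0\|\,e^{b|v|_1}\,N!\,(\eps/S)^N\qquad\text{for all }N,\eps,x,v,f_0,g_0 .
\end{equation}
By \eqref{plane}, it holds for every $S\in(0,S(\lambda))$.

\subsection{A generating function for the remainders}

Fix $x$ and $v\ne0$. Note that $|\Theta(t)|=|t|$ for real $t$. Let $\tau(w)=w+\dots$ be the formal inverse of the Taylor series of $\Theta$. If a radius $r$ is admissible, the map in Definition~\ref{def:radius} satisfies $\tau(\Theta(t))=t$ on $(-r,r)$, so it has this Taylor series. All smaller radii are then admissible too.

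Let $G$ be holomorphic on $\Sigma$ and let $t\ne0$ be real. We define $t^nD_n[G](t)$ to be the function $G(t)\,(t/\Theta(t))^n$ minus its Taylor polynomial of degree $n-1$. Since $\gamma_{t/n}(x,nv)=n\gamma_t(x,v)$, we have
\begin{equation}\label{scaling}
W_n(f_0,g_0)(x,nv)\big|_{\eps=t/n}=t^nD_n[G](t),\qquad G(t)=f_0(x-\tfrac t2z)\,g_0(x+\tfrac t2y).
\end{equation}
Thus scaling the frequency with the order of truncation makes all remainders depend on the single function $\Theta$.

We shall also need $G(t)=(t-t_0)^{-1}$ with $t_0\notin\overline\Sigma$. This function has the form \eqref{scaling}, with $\|f_0\|\|g_0\|\le1/\operatorname{dist}(t_0,\Sigma)$. If $|y|\ge|z|$, take $f_0=1$ and $g_0(x')=(2(x'-x)\cdot y/|y|^2-t_0)^{-1}$. The other case is symmetric.

\begin{lem}
With formal residues, and as formal power series in $w$,
\begin{align}
D_n[G](t)&=\frac{G(t)}{\Theta(t)^n}-\Res_{u=0}\frac{G(u)\,\Theta(u)^{-n}}{t-u},\label{res}\\
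\sum_{n\ge1}D_n[G](t)\,w^{n-1}&=\frac{G(t)}{\Theta(t)-w}+\frac{G(\tau(w))\,\tau'(w)}{\tau(w)-t}.\label{gen}
\end{align}
\end{lem}

\begin{proof}
Expanding $(t-u)^{-1}$ in powers of $u$ shows that the residue is the principal part of $G\,\Theta^{-n}$ at $0$, evaluated at $t$. This is \eqref{res}. After the substitution $u=\tau(w)$, the residue becomes the coefficient of $w^{n-1}$ in $G(\tau)\tau'/(t-\tau)$. This is \eqref{gen}.
\end{proof}

\subsection{Plane waves}

\begin{prop}\label{prop:plane}
If \eqref{PS} holds, then $S\le S_*$. Conversely, \eqref{PS} holds for every $S\in(0,S_*)$, with a constant that depends only on an upper bound $\varrho<1$ for $S/S_*$.
\end{prop}

\begin{proof}
\step{Step 1: Necessity.}
We have $\gamma_{-\eps}(x,v)=-\gamma_\eps(x,-v)$, so by complex conjugation \eqref{PS} also holds for $-1\le\eps<0$, with $|\eps|$ on the right. Put $r_0=Se^{1-b|v|_1}$. By \eqref{scaling} and Stirling's formula, $|D_n[G](t)|\le C\sqrt n\,r_0^{-n}$ for $n\ge|t|$. Hence the series \eqref{gen} converges in $\D_{r_0}$ for every real $t\ne0$.

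First take $G=1$ and $t>r_0$. Then $\tau'/(\tau-t)$ converges in $\D_{r_0}$, and so does
\[
\tau(w)=t-t\exp\int_0^w\frac{\tau'}{\tau-t}.
\]
For arbitrary real $t\ne0$, the function $\tau'/(\tau-t)-1/(w-\Theta(t))$ has no poles in $\D_{r_0}$. This is \eqref{adm} for $t\ne0$. If $\tau$ had a zero $w_0\ne0$, it would take all small real values near $w_0$, contradicting what was just shown. So \eqref{adm} also holds for $t=0$.

Finally, take $G=(\cdot-t_0)^{-1}$ with $t_0\notin\overline\Sigma$, and $t>r_0$. Then $\tau'/(\tau-t_0)$ has no poles, so $\tau$ omits $t_0$. Since $\tau$ is an open map, $\tau(\D_{r_0})\subset\Sigma$. Thus $r_0$ is admissible for all $x$ and $v$, which means $S\le S_*$.

\step{Step 2: A universal bound.}
We claim that if $r$ is admissible and $0<\varrho<1$, then
\begin{equation}\label{universal}
|D_n[G](t)|\le C_\varrho\,(\varrho r)^{-n}\sup_\Sigma|G|\qquad\text{for all }n\ge1,\ t\in\R\setminus\{0\},
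\end{equation}
where $C_\varrho$ depends on $\varrho$ alone. After dilating $t$ and $w$, we may assume $r=1$ and $\Sigma=\{|\im t|<h\}$. The right-hand side of \eqref{gen} equals
\begin{equation}\label{twoterms}
\frac{G(\tau)-G(t)}{\tau-t}\,\tau'+G(t)\,\frac{Q'}Q,\qquad Q(w):=\frac{\tau(w)-t}{w-\Theta(t)} .
\end{equation}

By \eqref{adm}, $\tau$ omits the real numbers of modulus at least $1$. The map $u\mapsto2u/(1+u^2)$ sends $\D_1$ conformally onto their complement. Schwarz's lemma therefore gives $|\tau(w)|\le2|w|/(1-|w|^2)$, so $|\tau'|\le C_\varrho$ for $|w|\le\varrho$. Harnack's inequality for the positive harmonic functions $h\pm\im\tau$ gives
\[
1=|\tau'(0)|\le2h,\qquad h-|\im\tau(w)|\ge h\,\frac{1-\varrho}{1+\varrho}\quad(|w|\le\varrho).
\]
By Cauchy's estimate for $G'$ on the segment from $t$ to $\tau(w)$, the first term of \eqref{twoterms} is at most $C_\varrho\sup|G|$.

The function $Q$ is holomorphic and zero-free in $\D_1$. This follows from \eqref{adm} and from $\tau'(\Theta(t))\Theta'(t)=1$ for $|t|<1$. Moreover $|Q(0)|=1$. Fix $\varrho<\varrho_1<\varrho_2<1$. On one of the circles $|w|=\varrho_1$ and $|w|=\varrho_2$ we have $\bigl||w|-|t|\bigr|\ge(\varrho_2-\varrho_1)/2$. On that circle
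\[
|Q|\le\frac{C_\varrho+|t|}{\bigl||w|-|t|\bigr|}\le C'_\varrho,
\]
uniformly in $t$. By the maximum principle this bound holds for $|w|\le\varrho_1$. The Borel--Carath\'eodory inequality for $\log(Q/Q(0))$ now gives $|Q'/Q|\le C_\varrho$ for $|w|\le\varrho$. So \eqref{twoterms} is bounded by $C_\varrho\sup|G|$ there, and Cauchy's estimate proves \eqref{universal}.

\step{Step 3: Sufficiency.}
For $v=0$ we have $W_N=0$. Let $v\ne0$ and $S_1<S_*$. The radius $S_1e^{1-b|v|_1/N}$ is admissible for $(x,v/N)$. By \eqref{scaling} and \eqref{universal} with $t=N\eps$,
\[
|W_N(f_0,g_0)(x,v)|\le C_\varrho\,\|f_0\|\,\|g_0\|\,e^{b|v|_1}\Bigl(\frac{N\eps}{e\varrho S_1}\Bigr)^N .
\]
Let $S_1\to S_*$ and use $(N/e)^N\le N!$.
\end{proof}

\subsection{Analyticity of the field}

No analyticity of $B$ has been assumed so far. It follows from the estimate itself.

\begin{lem}\label{lem:analytic}
If \eqref{PS} holds, then $a_B\ge S/(2b)$.
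\end{lem}

\begin{proof}
Let $c_N(x,v)$ be the coefficient of $\eps^N$ in $e^{-i\lambda\gamma_\eps(x,v)}$. It is a polynomial in $v$ of degree at most $2N$. Letting $\eps\to0$ in \eqref{PS} gives $|c_N|\le Ce^{b|v|_1}N!\,S^{-N}$. Markov's inequality in $z_l\in[-1,1]$ then yields
\[
|\partial_{z_l}c_N(x,y,0)|\le CN^2e^{b|y|}N!\,S^{-N}.
\]
Put $j=N-1$ and $\omega_j(y):=(y\cdot\nabla)^jB(x)$. By \eqref{flux},
\[
\partial_{z_l}c_N(x,y,0)=-\frac{i\lambda}{j!}\,\omega_j(y)(y,e_l)\int_0^1\dd s\,s\,(s-\tfrac12)^j .
\]
The integral equals $2^{-j-1}/(j+1)$ for even $j$ and $2^{-j-1}/(j+2)$ for odd $j$. We evaluate at $|y|=N/b$ and use homogeneity to get
\[
|\omega_j(y)(y,e_l)|\le CN^4\,j!\,(2b/S)^j\qquad(|y|\le1).
\]

As a two-form in $y$, $\omega_j$ is closed and has coefficients homogeneous of degree $j$. Cartan's formula gives $\dd(\iota_y\omega_j)=(j+2)\omega_j$. By Kellogg's inequality \cite{Ke}, a real polynomial $P$ of degree $n$ satisfies $|\nabla P|\le n^2\max|P|$ on the unit ball. Hence
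\[
|\omega_j(y)|\le CN^5\,j!\,(2b|y|/S)^j,
\]
uniformly in $x$. So $B(x+iy):=\sum_ji^j\omega_j(y)/j!$ converges for $|y|<S/(2b)$ and is bounded on smaller strips. Kellogg's inequality and the identity $\partial_{y_l}\omega_{j+1}=(j+1)\partial_{x_l}\omega_j$ show that the series can be differentiated termwise and satisfies the Cauchy--Riemann equations.
\end{proof}

\subsection{General symbols}

\begin{proof}[Proof of Theorem~\ref{thm:exact} (i) and (ii)]
The first half of Proposition~\ref{prop:plane} gives $S(\lambda)\le S_*$. It remains to prove the bound in (ii) for $0<S<S_*$. Fix $S<S_1<S_*$, so that \eqref{PS} holds with $S_1$. Let $\|f_0\|=\|g_0\|=1$.

\step{Step 1: A crude bound for all derivatives.}
By Lemma~\ref{lem:analytic} and Cauchy's estimates, Lemma~\ref{lem:amplitude} applies with a geometric sequence $p_n$. We have $\jb v^{N+k}\le C^N(N+k)!\,e^{b|v|_1/4}$ and $(N+k)!/k!\le4^NN!$ for $k\le N$. So \eqref{exp1} gives
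\begin{equation}\label{crude}
|\partial_{x,v}^\kappa W_N|\le C_\kappa\,C_1^N\,N!\,\eps^N\,e^{b|v|_1/2},
\end{equation}
where $C_1$ \emph{does not depend on $\kappa$}.

\step{Step 2: Interpolation.}
On unit balls in $(x,v)$ we use the Landau--Kolmogorov inequality
\[
\|u\|_{\mathcal C^k}\le C\,\|u\|_{\mathcal C^0}^{1-\delta}\,\|u\|_{\mathcal C^L}^{\delta},\qquad\delta=k/L .
\]
Given $k\ge1$, choose $L$ so large that $S_1^{\delta-1}C_1^\delta\le1/S$. Combining \eqref{PS} and \eqref{crude}, we obtain
\begin{equation}\label{interp}
|\partial_{x,v}^\kappa W_N|\le C\,N!\,(\eps/S)^N\,e^{b'|v|_1}\qquad(|\kappa|\le k),\qquad b':=b(1-\delta/2)<b .
\end{equation}

\step{Step 3: Shifting the contour.}
Fix $n$ with $2n>2d+|m_1|+|m_2|$, and let $k=2n+|\alpha|$. By \eqref{rules},
\[
\partial_x^\alpha\partial_\xi^\beta R_N=I\Bigl[(4b^2+\theta\cdot\theta)^{-n}\,(4b^2-\Delta_v)^n\,\partial_x^\alpha\partial_\xi^\beta(F-F_N)\Bigr].
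\]
This amplitude is holomorphic in $|\im\eta|,|\im\zeta|<b$ and integrable in $\operatorname{Re}\theta$. So we may integrate over $\theta$ first. Fix $b'<b''<b$, and shift $\eta$ by $ib''y/|y|$ and $\zeta$ by $ib''z/|z|$. This produces the factor $e^{-b''|v|_1}$.

On the shifted contour, apply \eqref{interp} with $f_0$ and $g_0$ equal to $\xi$-derivatives of $f(\cdot,\xi-\eta)$ and $g(\cdot,\xi-\zeta)$. By Cauchy's and Peetre's inequalities,
\[
\|f_0\|\,\|g_0\|\le C\,\|f\|_{m_1}\|g\|_{m_2}\,\jb\xi^m\jb{\operatorname{Re}\theta}^{|m_1|+|m_2|}.
\]
Both integrals now converge absolutely, which proves the bound. Once $S$ and $S_1$ are fixed, the constants depend on $\lambda$ only through an upper bound for it. This gives the stated uniformity.
\end{proof}

\subsection{Optimal truncation}

\begin{proof}[Proof of Theorem~\ref{thm:exact} (iii)]
By (ii), the upper limit is at most $-S(\lambda)$. If $S(\lambda)=2ab$, then \eqref{lower2} finishes the proof. So let $a_B>2a$, and suppose that $E_n(\eps,\lambda)\le e^{-S/\eps}$ along a sequence of pairs $(n,\eps)$ with $\eps\to0$ and a fixed $S>0$. By \eqref{lower2}, $n\to\infty$. We must show $S\le S_*$. Assume to the contrary that for some $x$ and $v$
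\[
r:=r_\lambda(x,v)<r_0:=Se^{1-b|v|_1}.
\]

\step{Step 1: The principal parts are small outside the strip.}
For complex $t_0\ne0$ let
\[
\Phi_n(t_0):=\Res_{u=0}\frac{\Theta(u)^{-n}}{t_0-u}=[w^{n-1}]\,\frac{\tau'(w)}{t_0-\tau(w)},
\]
where $[w^k]$ denotes the coefficient of $w^k$. For $t_0\notin\overline\Sigma$, partial fractions in \eqref{res} give
\[
\Phi_n(t_0)=(t-t_0)\,D_n\bigl[(\cdot-t_0)^{-1}\bigr](t)-D_n[1](t).
\]
Take $t=n\eps$. By \eqref{plane} and \eqref{scaling},
\[
|D_n[G](t)|\le\|f_0\|\,\|g_0\|\,e^{nb|v|_1}\,(e^{-S/t}/t)^n .
\]
For $t>0$ we have $e^{-S/t}/t\le1/(eS)$, and $(1+t)e^{-S/t}/t$ is bounded. Hence, along the sequence,
\begin{equation}\label{small}
|\Phi_n(t_0)|\le C\,r_0^{-n}\qquad\text{locally uniformly in }t_0\notin\overline\Sigma .
\end{equation}

\step{Step 2: The image of $\tau$ is bounded.}
Since $a_B>2a$, the function $\Theta$ is holomorphic near $\overline\Sigma$. In particular $r>0$, the radius $r$ is admissible, and $\Theta\circ\tau=\mathrm{id}$ on $\D_r$. Formula \eqref{stokes} shows that
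\[
\partial_t\gamma_t=t^{-1}\,v\cdot(\nabla_v\Gamma)(x,tv)-\tilde B(x,tv)(y,z)
\]
is bounded on $\overline\Sigma$. As $\gamma_t$ is real on $\R$, its imaginary part is bounded there. So $|\Theta(t)|\ge c|t|$ on $\overline\Sigma$, and $U:=\tau(\D_r)$ is bounded.

\step{Step 3: $\overline U$ does not meet $\partial\Sigma$.}
If $t_1=\tau(w_1)\ne0$, then $w_1$ is the only pole of $\tau'/(t_1-\tau)$ in $\D_r$. Hence
\begin{equation}\label{large}
|\Phi_n(t_1)|^{1/n}\longrightarrow1/|w_1|>1/r .
\end{equation}
Suppose $P\in\overline U\cap\partial\Sigma$. Take a closed disc of radius $\delta$ outside $\overline\Sigma$ whose centre is at distance $\delta+\delta^2$ from $P$. Take $t_1\in U$ with $|t_1-P|<\delta^2$. The function $t^n\Phi_n(t)$ is a polynomial of degree less than $n$. By the maximum principle outside the disc, its modulus at $t_1$ is at most $(1+2\delta)^n$ times its maximum on the disc. So \eqref{small} gives $\limsup|\Phi_n(t_1)|^{1/n}\le(1+\mathcal O(\delta))/r_0$ along the sequence. For small $\delta$ this contradicts \eqref{large}.

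\step{Step 4: Critical points.}
We now know that $\overline U$ is a compact subset of $\Sigma$. Let $|w_0|=r$. The cluster set of $\tau$ at $w_0$ is connected and lies in the finite set $\Theta^{-1}(w_0)\cap\overline U$, so it is a single point $P$. Near $w_0$, the map $\tau$ is thus a branch of the inverse of $\Theta$ at $P$. It has a convergent Puiseux expansion
\[
\tau(w)=P+c\,(1-w/w_0)^{1/k}+\dots,\qquad c\ne0,
\]
where $k-1$ is the order of vanishing of $\Theta'$ at $P$. Only finitely many $w_0$ have $k\ge2$.

If there are none, then $\tau$ extends to a larger disc with values in $\Sigma$. The identities $\Theta(\tau(w))=w$ and $\tau(\Theta(t))=t$ persist by analytic continuation. The larger radius is then admissible, contrary to the definition of $r$.

Otherwise let $k\ge2$ be the largest order that occurs. Let $w_1,\dots,w_L$ be the points where it occurs, with limits $P_1,\dots,P_L$. The $P_j$ are distinct because $\Theta(P_j)=w_j$. For $t_0\notin\overline\Sigma$ we have $\Phi_n(t_0)=-n\,[w^n]\log(t_0-\tau(w))$. Darboux's theorem on finitely many algebraic singularities \cite[Chapter~VI]{FS} gives
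\[
\Phi_n(t_0)=n^{-1/k}\Bigl(\sum_{j=1}^L\frac{c_j\,w_j^{-n}}{t_0-P_j}+o(r^{-n})\Bigr),
\]
with constants $c_j\ne0$ independent of $t_0$. Evaluate this at $L$ distinct points $t_0\notin\overline\Sigma$. The Cauchy matrix with entries $(t_0-P_j)^{-1}$ is invertible. So for every large $n$, one of these values has modulus at least $c\,n^{-1/k}r^{-n}$. Since $r<r_0$, this contradicts \eqref{small}.
\end{proof}

\section{Application to weak, strong and constant fields}\label{sec:values}

For $a'<a_B$, let $\|B\|_{a'}$ be the supremum of $|B(x)(y,z)|$ over $|\im x|\le a'$ and real unit vectors $y,z$. It tends to $\|B\|_\infty$ as $a'\to0$.

\begin{lem}\label{lem:rouche}
Let $0<a'\le a$ and $\frac12\le\vartheta<1$ satisfy $a'/\vartheta<a_B$ and
\[
\lambda\,a'\,\|B\|_{a'/\vartheta}\le4\vartheta(1-\vartheta)\,b .
\]
Then $S(\lambda)\ge2a'b$.
\end{lem}

\begin{proof}
Put $L=\max\{|v|_\infty,\vartheta|v|_1\}$ and $t_1=2a'/L$. For $|t|\le t_1$, the points at which $B$ is evaluated in $\gamma_t$ have imaginary part at most $t_1|v|_1/2\le a'/\vartheta$. Therefore
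\[
|\lambda\gamma_t|\le\tfrac12\lambda t_1\|B\|_{a'/\vartheta}|y||z|\le4\vartheta(1-\vartheta)\,b\,\frac{|y||z|}L\le b\,(|v|_1-L).
\]
In the last step we used $4\vartheta(1-\vartheta)\le1$ if $L=|v|_\infty$, and $4|y||z|\le|v|_1^2$ if $L=\vartheta|v|_1$.

So $|\Theta|\ge r:=t_1e^{-b(|v|_1-L)}$ on the circle $|t|=t_1$. By Rouch\'e's theorem, $\Theta(t)=w$ has exactly one solution $\tau(w)\in\D_{t_1}\subset\Sigma$ for each $w\in\D_r$, and it is simple. Since $r\le t_1$ and $|\Theta(t)|=|t|$ on $\R$, condition \eqref{adm} holds. Thus $r$ is admissible, and
\[
e^{b|v|_1-1}\,r=2a'\,e^{bL-1}/L\ge2a'b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(i) For $z=0$ and $|y|=1/b$ we have $\Theta(t)=t$ and $r_\lambda=2ab$. So $S(\lambda)\le2ab$ by \eqref{formula}. Lemma~\ref{lem:analytic} gives $S(\lambda)\le2b\,a_B$. If $a_B>0$, Lemma~\ref{lem:rouche} applies with $\vartheta=\frac12$ and small $a'$.

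(ii) Let $0<a'\le a$ and $a'<a_B$. Choose $\vartheta$ close to $1$. Then Lemma~\ref{lem:rouche} applies for all small $\lambda$.

(iii) Fix $0<\delta<a_B$. For large $\lambda$, Lemma~\ref{lem:rouche} applies with $\vartheta=\frac12$ and $a'=b/(\lambda\|B\|_\delta)$. Letting $\delta\to0$ gives $\liminf\lambda S(\lambda)\ge2b^2/\|B\|_\infty$.

For the converse, choose $x$ and $|y|=|z|=1/b$ such that $\beta_0:=b^2B(x)(y,z)>0$ is close to $\|B\|_\infty$. Put $\omega=\lambda\beta_0/(2b^2)$. As $\lambda\to\infty$,
\[
\omega\,\Theta(u/\omega)\longrightarrow u\,e^{iu}\qquad\text{locally uniformly in }u\in\mathbb C .
\]
The limit has a critical point at $u=i$, and its modulus on the segment $[0,i]$ is at most $1/e$. By Hurwitz's theorem, $\Theta$ has a critical point $t_*$ with $\omega t_*\to i$. On $[0,t_*]$ we have $|\Theta|\le(1+o(1))/(e\omega)$. If $r_\lambda(x,v)$ exceeded the maximum of $|\Theta|$ on this segment, the identity $\tau\circ\Theta=\mathrm{id}$ would continue up to $t_*$. This is impossible at a critical point. Hence
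\[
S(\lambda)\le e\,r_\lambda(x,v)\le(1+o(1))\,\frac{2b^2}{\lambda\beta_0}.
\]

(iv) For constant $B\ne0$, the last argument holds for every $\lambda$, with $\beta_0=\|B\|_\infty$ and no error term. Together with (i), this gives the upper bound. For the lower bound, use Lemma~\ref{lem:rouche} with $\vartheta=\frac12$ and $a'=\min\{a,\ b/(\lambda\|B\|_\infty)\}$.
\end{proof}

\appendix
\section{Expansion of the amplitude}

In this appendix $B$ satisfies \eqref{hyp}. Log-convexity gives $p_np_{n'}\le p_{n+n'}$. Suppose that $k$ functions each have their $n$th derivatives bounded by $K\,n!\,p_n$ for all $n$. Then the Leibniz rule gives
\begin{equation}\label{leibniz}
|\partial^\kappa(u_1\cdots u_k)|\le(2K)^k\,2^{|\kappa|}\,|\kappa|!\,p_{|\kappa|}.
\end{equation}

\begin{lem}\label{lem:flux}
For $n\ge1$ and $1\le l\le2d$ one has $\partial_{v_l}^n\Gamma(x,v)=v\cdot V_{ln}(x,v)$, where
\[
|\partial_{x,v}^\kappa V_{ln}|\le C^{n+|\kappa|}\,(n-1+|\kappa|)!\;p_{n-1+|\kappa|}.
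\]
\end{lem}

\begin{proof}
Parametrize each oriented edge of the triangle affinely by $P(s)$, $0\le s\le1$. Since $\dd B=0$, Stokes' theorem gives
\begin{equation}\label{stokes}
\partial_{v_l}\Gamma=\sum_{\text{edges}}\int_0^1\dd s\,B(P(s))\bigl(\partial_{v_l}P(s),\partial_sP(s)\bigr).
\end{equation}
Here $\partial_sP\in\{y,z,-y-z\}$, and $\partial_{v_l}P(s)$ does not depend on $(x,v)$. This proves the case $n=1$. For $n\ge2$,
\[
\partial_{v_l}^n\Gamma=v\cdot\partial_{v_l}^{n-1}V_{l1}+u,\qquad u:=(n-1)\,\partial_{v_l}^{n-2}(V_{l1})_l .
\]
The flux vanishes on each coordinate axis in $v$, so $u(x,0)=0$. Hence $u(x,v)=v\cdot\int_0^1\dd s\,(\nabla_vu)(x,sv)$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:amplitude}
Let $|\partial^\alpha f_0|,|\partial^\alpha g_0|\le|\alpha|!\,p_{|\alpha|}$ for all $\alpha$, and let $\mu\le\mu_0$. Then
\begin{align}
W_N&=\sum_{j+k=N}\eps^j\mu^k\sum_{|\nu|=j+2k}v^\nu\,T_{j\nu},\label{exp1}\\
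\partial_{v_l}^NW&=N!\sum_{j+k=N}\eps^j\mu^k\sum_{|\nu|=k}v^\nu\,T'_{j\nu}.\label{exp2}
\end{align}
Each coefficient $T=T_{j\nu}$ or $T=T'_{j\nu}$ is bilinear in $(f_0,g_0)$ and satisfies
\[
|\partial_{x,v}^\kappa T|\le C_\kappa\,C_0^N\,\frac{p_{j+|\kappa|}}{k!}\,\jb v^{2|\kappa|},
\]
where $C_0$ is independent of $\kappa$.
\end{lem}

\begin{proof}
For $u=(u',u'')$ put $H(u)=f_0(x-u''/2)\,g_0(x+u'/2)$ and $\phi(u)=\tilde B(x,u)(y,z)$. Then $W=(e^{-i\mu\phi}H)(\eps v)$. Expand first in $\mu$ to order $N$. Then expand the coefficient of $\mu^k$ in $\eps$ to order $j=N-k$. This gives
\begin{align*}
W_N={}&\frac{(-i\mu)^N}{(N-1)!}\int_0^1\dd s\,(1-s)^{N-1}\bigl(\phi^Ne^{-is\mu\phi}H\bigr)(\eps v)\\
&+\sum_{k<N}\frac{(-i\mu)^k\eps^j}{k!\,(j-1)!}\int_0^1\dd s\,(1-s)^{j-1}\bigl((v\cdot\nabla_u)^j(\phi^kH)\bigr)(s\eps v).
\end{align*}
The $k$th term consists of at most $C^N$ monomials in $v$ of degree $j+2k$. Their coefficients involve $j$th derivatives of a product of $k+2$ functions to which \eqref{leibniz} applies. We have $(j+|\kappa|)!/j!\le C_\kappa2^j$. Derivatives of order $|\kappa|$ of the exponential are bounded by $C_\kappa\jb v^{2|\kappa|}$. This proves \eqref{exp1}.

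Now let $\Psi=-i\lambda\gamma_\eps=-i\mu\eps^{-2}\Gamma(x,\eps v)$. By Lemma~\ref{lem:flux}, $\partial_{v_l}^n\Psi=-i\mu\eps^{n-1}\,v\cdot V_{ln}(x,\eps v)$. Fa\`a di Bruno's formula reads
\[
\frac{\partial_{v_l}^NW}{N!}=e^\Psi\sum_{k=0}^N\frac1{k!}\sum_{\substack{n_0+\dots+n_k=N\\ n_1,\dots,n_k\ge1}}\frac{\partial_{v_l}^{n_0}[H(\eps v)]}{n_0!}\prod_{k'=1}^k\frac{\partial_{v_l}^{n_{k'}}\Psi}{n_{k'}!}.
\]
There are $2^N$ terms. Each carries the factor $\eps^{N-k}\mu^k$ and $k$ explicit factors of $v$. The coefficients are bounded by $C^Np_{n_0}\prod p_{n_{k'}-1}/k!\le C^Np_{N-k}/k!$. A further derivative $\partial^\kappa$ produces at most $(N+2)^{|\kappa|}\le C_\kappa2^N$ terms and raises the index of $p$ by at most $|\kappa|$. This proves \eqref{exp2}.
\end{proof}

\section{Oscillatory integrals}

All amplitudes in this paper satisfy $|\partial_v^\nu\partial_\theta^{\nu'}F|\le C_{\nu\nu'}\jb v^{k_\nu}\jb\theta^{m'}$, where $m'$ is fixed and $k_\nu$ does not depend on $\nu'$. For $2n>m'+2d$ and $n'$ large, their oscillatory integral is the absolutely convergent integral
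\[
I[F]=\frac1{(2\pi)^{2d}}\int\dd v\int\dd\theta\,e^{iv\cdot\theta}\,\jb v^{-2n'}(1-\Delta_\theta)^{n'}\Bigl(\jb\theta^{-2n}(1-\Delta_v)^nF\Bigr).
\]
It obeys the usual rules
\begin{equation}\label{rules}
I[v^\nu F]=I[(i\partial_\theta)^\nu F],\qquad I[\theta^\nu F]=I[(i\partial_v)^\nu F],\qquad I[F]=F(0)\ \text{ if }F=F(\theta).
\end{equation}
If $2n>m'+2d$ and $2n'>k+2d$, the defining formula gives
\begin{equation}\label{Ibound}
|I[F]|\le C\max_{|\nu|\le2n,\ |\nu'|\le2n'}\ \sup_{v,\theta}\ \jb v^{-k}\jb\theta^{-m'}\,|\partial_v^\nu\partial_\theta^{\nu'}F| .
\end{equation}

\begin{thebibliography}{HLSZ20}
\bibitem[BK67]{BK} L.~Boutet de Monvel and P.~Kr\'ee. Pseudo-differential operators and Gevrey classes. \emph{Ann. Inst. Fourier} 17 (1967), 295--323.
\bibitem[CL25]{CL} B.~Colmey and R.~Lascar. Partial differential operators and Fourier integral operators in the Gevrey setting and applications. arXiv:2503.04189.
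\bibitem[CY26]{CY} J.~J.~Chong and Z.~You. A gauge-covariant semiclassical limit from the magnetic Hartree--Fock equation to the magnetic Vlasov--Poisson equation. arXiv:2609.16511.
\bibitem[DLS22]{DLS} G.~De Nittis, M.~Lein and M.~Seri. A magnetic pseudodifferential calculus for operator-valued and equivariant operator-valued symbols. arXiv:2210.05731.
\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem[GGS13]{GGS} M.~Garay, A.~de Goursac and D.~van Straten. Resurgent deformation quantisation. arXiv:1309.0437.
\bibitem[HLSZ20]{HLSZ} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand and M.~Zerzeri. Semiclassical Gevrey operators in the complex domain. arXiv:2009.09125.
\bibitem[H\"or83]{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem[IMP07]{IMP} V.~Iftimie, M.~M\u antoiu and R.~Purice. Magnetic pseudodifferential operators. \emph{Publ. Res. Inst. Math. Sci.} 43 (2007), 585--623.
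\bibitem[Kel28]{Ke} O.~D.~Kellogg. On bounded polynomials in several variables. \emph{Math. Z.} 27 (1928), 55--64.
\bibitem[Lei10]{Lein} M.~Lein. Two-parameter asymptotics in magnetic Weyl calculus. \emph{J. Math. Phys.} 51 (2010), 123519. arXiv:0809.3199.
\bibitem[LL22]{LL} G.~Lee and M.~Lein. A calculus for magnetic pseudodifferential super operators. arXiv:2201.11487.
\bibitem[LM23]{LM} R.~Lascar and I.~Moyano. Gevrey WKB method for PDO's of real principal type. arXiv:2310.00979.
\bibitem[LSS20]{LSS} Y.~Li, D.~Sauzin and S.~Sun. On the Moyal star product of resurgent series. arXiv:2012.15224.
\bibitem[MP04]{MP} M.~M\u antoiu and R.~Purice. The magnetic Weyl calculus. \emph{J. Math. Phys.} 45 (2004), 1394--1417.
\bibitem[M\"ul99]{Mu} M.~M\"uller. Product rule for gauge invariant Weyl symbols and its application to the semiclassical description of guiding centre motion. \emph{J. Phys. A} 32 (1999), 1035--1052.
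\bibitem[Pom75]{Po} C.~Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.
\bibitem[Tho25]{Th} M.~H.~Thorn. Magnetic pseudo-differential operators with H\"ormander symbols dominated by tempered weights. arXiv:2511.07184.
\end{thebibliography}

\end{document}
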